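\documentclass[a4paper]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathfrak B}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D^{1,2}(\Pi)}

\begin{document}

\title[Dirichlet eigenbranches for thin tubes]{Sharp behavior of Dirichlet eigenbranches for thin tubes attached to non-smooth boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
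\maketitle

\noindent{\bf Abstract.} We study how a multiple Dirichlet eigenvalue splits when a thin tube is attached to the domain. We only assume that the boundary has a tangent cone at the junction, and the section of the tube is any bounded open set. We find the leading term of every branch associated with eigenfunctions of finite vanishing order; this includes all branches for convex and $C^{1,\mathrm{Dini}}$ domains. The leading term is a pure power under a Dini condition at the junction point, and this condition cannot be weakened. The coefficients are eigenvalues of Schur complements of a torsional rigidity, which corrects the formula stated earlier for flat boundaries. For flat boundaries we also obtain convergent expansions to all orders. The same results hold for a small Neumann window.

\medskip
\noindent{\bf Keywords.} Dirichlet Laplacian; multiple eigenvalues; thin tubes; mixed boundary conditions; tangent cones; torsional rigidity.

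\medskip
\noindent{\bf MSC classification.} 35J25; 35P15; 35B25.

\section{Introduction and main results}

This paper is concerned with the branches into which an eigenvalue of the Dirichlet Laplacian splits when a thin tube is attached to the domain. Our aim is to describe each branch separately, without requiring the boundary to be flat or smooth.

Let $d\ge2$ and let $\Omega\subset\R^d$ be bounded, open and connected, with Dirichlet eigenvalues $\lambda_1<\lambda_2\le\cdots$. We fix an eigenvalue $\lambda=\lambda_N=\dots=\lambda_{N+m-1}$ of multiplicity $m$. Its eigenspace $E$ carries the $L^2$ scalar product, and eigenvalues of quadratic forms on $E$ always refer to this product. Functions in $H^1_0(\Omega)$ are extended by zero.

We assume that $\Omega$ has a tangent cone at $0\in\partial\Omega$, in the following sense. There are a cone $\C=\{x_d>h(x')\}$, with $h$ continuous and positively $1$-homogeneous, and a nondecreasing function $\theta\ge0$ with $\theta(0^+)=0$, such that
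\begin{equation}\tag{H}\label{H}
(\C+r\theta(r)e_d)\cap B_r\subseteq\Omega,\qquad \Omega\cap B_r\subseteq\C-r\theta(r)e_d\qquad\text{for }0<r\le r_0 .
\end{equation}
In suitable coordinates this holds at every boundary point of a $C^1$ or convex domain, and at almost every boundary point of a Lipschitz domain. It does not require $\partial\Omega$ to be a graph. We shall sometimes add the Dini condition
\begin{equation}\tag{D}\label{Dini}
\int_0^{r_0}\frac{\theta(r)}r\,dr<\infty .
\end{equation}
Let $\Sigma\subset\R^{d-1}$ be any nonempty bounded open set. Take $L_\pm>0$ such that $te_d\in\Omega$ for $0<t\le L_+$ and $te_d\notin\overline\Omega$ for $-L_-\le t<0$, and put
\[
\Omega_\e:=\Omega\cup\big(\e\Sigma\times(-L_-,L_+)\big),\qquad V_\e:=H^1_0(\Omega_\e),\qquad \Pi:=\C\cup(\Sigma\times\R).
\]
The Dirichlet eigenvalues of $\Omega_\e$ are denoted by $\lambda_n^\e$.

The following is known when $\partial\Omega$ is flat near $0$. If $\lambda$ is simple and its eigenfunction vanishes with order $k$ at $0$, the variation is asymptotic to a multiple of $\e^{d-2+2k}$. Felli and Ognibene \cite{FO} proved this for star-shaped sections, after \cite{G2,AFT}. Abatangelo and Ognibene \cite{AO} considered Lipschitz sections and arbitrary multiplicity. They introduced a torsional rigidity of the section and decomposed $E$ by vanishing order. Their main result \cite[Theorem 1.6]{AO} assigns a rate and a coefficient to each branch. We shall see that the rates are right, but that the coefficients of the faster branches are in general not. The same iterative proof had been used for small holes in planar domains in \cite{ALM}. Abatangelo, L\'ena and Musolino \cite{ALM2} recently pointed out the gap in it and found the right coefficients for holes by a Gram--Schmidt procedure, which we also use. For smooth or exactly conical boundaries, the classical approach to such problems is the method of compound asymptotic expansions \cite{MNP}.

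We begin with an estimate in which no geometry is involved.

\begin{definition}
An \emph{enlargement} of $\Omega$ is a closed subspace $V$ of $H^1(\Omega')$, with $\Omega'\supseteq\Omega$ bounded and open, which contains $H^1_0(\Omega)$, embeds compactly in $L^2(\Omega')$, and on which $\|\nabla v\|_{L^2}$ is a norm. Let $\lambda_n(V)$ be the eigenvalues of the Dirichlet integral on $V$. We set
\begin{align*}
\T_V(\varphi)&:=\sup_{v\in V}\Big\{2\int_\Omega(\lambda\varphi v-\nabla\varphi\cdot\nabla v)-\int_{\Omega'}|\nabla v|^2\Big\},\qquad\varphi\in E,\\
\omega(V)&:=\sup\big\{\|w\|_{L^2(\Omega')}^2:\ w\in V,\ \Delta w=0\text{ in }\Omega,\ \|\nabla w\|_{L^2(\Omega')}\le1\big\}.
\end{align*}
\end{definition}

For a tube on a flat boundary, $\T_V$ is the torsional rigidity of \cite{AO}. The number $\omega(V)$ is the norm of the difference of the two inverse Laplacians. Let $\gamma:=\min\{\lambda-\lambda_{N-1},\lambda_{N+m}-\lambda\}$, with $\lambda_0:=0$.

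\begin{theorem}\label{t:rel}
Let $V$ be an enlargement of $\Omega$, and let $\tau_1\ge\dots\ge\tau_m$ be the eigenvalues of the quadratic form $\T_V$. If $\beta:=\lambda^2\omega(V)/\gamma\le1/8$, then
\[
\big|\lambda-\lambda_{N+i-1}(V)-\tau_i\big|\le5\beta\,\tau_i\qquad\text{for every }i=1,\dots,m .
\]
\end{theorem}

Here the error for each branch is proportional to that branch, and its order is optimal (Remark~\ref{r:opt}). In \cite[Theorem 1.3]{AO}, and in Kozlov's formula for general domains \cite{Ko}, where the same form and parameter appear, the remainder is a maximum over the whole eigenspace. An estimate of the same nature as ours, for holes and without an explicit rate, is contained in \cite[Section 2]{ALM2}. See also \cite{BS,BORS} for abstract frameworks.

To compute the $\tau_i$ we need the local behavior of eigenfunctions. Let $\mathcal K$ be the set of $k>0$ such that $k(k+d-2)$ is a Dirichlet eigenvalue of $\C\cap\mathbb S^{d-1}$. Let $\HH_k$ be the space of the corresponding harmonic functions $|x|^kY(x/|x|)$, extended by zero outside $\C$. These spaces are orthogonal in $L^2(B_1)$. We denote by $P_k$ the orthogonal projection onto $\HH_k$, and by $\HH$ the space of finite sums of elements of the $\HH_k$. We write
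\[
\varphi_r:=\varphi(r\,\cdot),\qquad H_\varphi(r):=\|\varphi_r\|_{L^2(B_1)},\qquad \operatorname{ord}\varphi:=\lim_{r\to0}\frac{\log H_\varphi(r)}{\log r}.
\]

\begin{proposition}\label{p:dec}
Assume \eqref{H}. Every $\varphi\in E\setminus\{0\}$ has an order in $\mathcal K\cup\{\infty\}$. There is a unique orthogonal decomposition
\[
E=E_1\oplus\dots\oplus E_p\oplus E_\infty,\qquad m_j:=\dim E_j\ge1,
\]
with exponents $k_1<\dots<k_p$ in $\mathcal K$, such that the nonzero elements of $E_j$ have order $k_j$ and those of $E_\infty$ have infinite order. If \eqref{Dini} holds and $\varphi\in E_j\setminus\{0\}$, then $r^{-k_j}\varphi_r$ converges in $H^1_{\rm loc}(\R^d)$ to some $\B\varphi\in\HH_{k_j}\setminus\{0\}$.
\end{proposition}

For harmonic functions, results of this kind are due to Kriventsov and Li \cite{KL}; see also \cite{KZ}. We give a proof because we need estimates for eigenfunctions that are uniform on each $E_j$.

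For $\varphi\in E_j$ put $\B^\e\varphi:=\e^{-k_j}P_{k_j}\varphi_\e$. We extend $\B^\e$, and $\B$ when it exists, linearly to $E_1\oplus\dots\oplus E_p$. The limit torsional rigidity is
\[
\T_\Pi(\psi):=\sup_{v\in C_c^\infty(\Pi)}\Big\{-2\int_\C\nabla\psi\cdot\nabla v-\int_\Pi|\nabla v|^2\Big\},\qquad\psi\in\HH .
\]
With $E_{<j}:=E_1\oplus\dots\oplus E_{j-1}$, we define on $E_j$ the quadratic forms
\begin{equation}\label{schur}
\Sch_j^\e(\varphi):=\min_{u\in E_{<j}}\T_\Pi\big(\B^\e(\varphi+u)\big),\qquad
\Sch_j(\varphi):=\min_{u\in E_{<j}}\T_\Pi\big(\B(\varphi+u)\big).
\end{equation}
Their eigenvalues are $\mu^\e_{j,1}\ge\dots\ge\mu^\e_{j,m_j}$ and $\mu_{j,1}\ge\dots\ge\mu_{j,m_j}$. From now on, the indices $1\le j\le p$ and $1\le\ell\le m_j$ correspond to $i=m_1+\dots+m_{j-1}+\ell$. Our main result is the following.

\begin{theorem}\label{t:main}
Assume \eqref{H}.
\begin{enumerate}[\rm(i)]
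\item As $\e\to0$, we have $\mu^\e_{j,\ell}=\e^{o(1)}$ and
\[
\lambda-\lambda^\e_{N+i-1}=(1+o(1))\,\mu^\e_{j,\ell}\,\e^{d-2+2k_j}.
\]
For the remaining $\dim E_\infty$ branches, the variation is $O(\e^n)$ for every $n$.
\item If \eqref{Dini} holds, then $\mu_{j,\ell}>0$ and
\begin{equation}\label{power}
\lambda^\e_{N+i-1}=\lambda-\mu_{j,\ell}\,\e^{d-2+2k_j}+o(\e^{d-2+2k_j}).
\end{equation}
\item Let $\theta$ be any continuous nondecreasing function with $\theta(0)=0$ that violates \eqref{Dini}. If $\Omega$ coincides near $0$ with $\{x_d>|x'|\theta(|x'|)\}$, then $\lambda_1-\lambda_1^\e$ is both $\e^{d+o(1)}$ and $o(\e^d)$. In particular it obeys no power law.
\end{enumerate}
\end{theorem}

We do not know whether $E_\infty$ can be nontrivial under \eqref{H}; such branches would still be described by Theorem~\ref{t:rel}. In convex and in $C^{1,\mathrm{Dini}}$ domains, a nontrivial harmonic function that vanishes on a relatively open part of the boundary cannot vanish to infinite order at a point of that part \cite{AEK,AE}. We apply this to $e^{\sqrt\lambda t}\varphi(x)$ in $\Omega\times\R$, and we use separation of variables for exact cones.

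\begin{corollary}
If, near $0$, the domain is $C^{1,\mathrm{Dini}}$ or coincides with $\C$, then \eqref{power} describes all $m$ branches. If $\Omega$ is convex, Theorem~\ref{t:main}(i) gives the leading term of all $m$ branches.
\end{corollary}

The coefficients in \cite{AO} are the eigenvalues of $\T_\Pi\circ\B$ on $E_j$, which amounts to taking $u=0$ in \eqref{schur}. Comparing traces, we see that they agree with ours exactly when $\B E_j$ is $\T_\Pi$-orthogonal to $\B E_{<j}$. This is always so for $j=1$, but it fails already for a square (Example~\ref{ex}).

In the flat setting of \cite{AO} we can go beyond the leading term.

\begin{theorem}\label{t:flat}
Assume $\Omega\cap B_{r_0}=B_{r_0}\cap\{x_d>0\}$. Then the remainder in \eqref{power} is $O(\e^{d-1+2k_j})$. Moreover, for some $c>0$,
\[
\lambda^\e_{N+i-1}=\lambda-\e^{d-2+2k_j}\,y_{j,\ell}(\e)+O(e^{-c/\e}),
\]
where the functions $y_{j,\ell}$ have the following properties.
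\begin{enumerate}[\rm(i)]
\item If $d$ is odd, every $y_{j,\ell}$ is a convergent power series in $\e$.
\item If $d$ is even and $\mu_{j,\ell}$ is an eigenvalue of $\Sch_j$ of multiplicity $n$, the $n$ corresponding functions are the roots of a monic polynomial of degree $n$ whose coefficients are convergent power series in $\e$ and $\e^d\log\e$. In particular $y_{j,\ell}$ is itself such a series if $n=1$, which is always the case for $d=2$.
\end{enumerate}
\end{theorem}

Complete asymptotic expansions in the plane are due to Gadyl'shin \cite{G1,G2}. Convergent expansions of this type were obtained by Lanza de Cristoforis \cite{La} for simple Neumann eigenvalues in a domain with a small hole.

Section~\ref{s:facts} collects the properties of the torsional rigidity. Theorem~\ref{t:rel} is proved in Section~\ref{s:pert}, Proposition~\ref{p:dec} and Theorem~\ref{t:main} in Section~\ref{s:ram}, and Theorem~\ref{t:flat} in Section~\ref{s:flat}.

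\subsection{Mixed Dirichlet--Neumann boundary conditions}

Assume \eqref{H}, and suppose that near $0$ the domain is the epigraph of a Lipschitz function $G$. Instead of attaching a tube, we impose the Neumann condition on the window $\Gamma_\e:=\{(x',G(x')):x'\in\e\Sigma\}$. In this case we set
\[
\Omega_\e:=\Omega,\qquad \Gamma:=\{(x',h(x')):x'\in\Sigma\},\qquad\Pi:=\C\cup\Gamma .
\]
The space $V_\e$ is the closure in $H^1(\Omega)$ of the restrictions of functions in $C_c^\infty(\R^d)$ whose support does not meet $\partial\Omega\setminus\Gamma_\e$. Similarly, $C_c^\infty(\Pi)$ consists of the restrictions of functions whose support does not meet $\partial\C\setminus\Gamma$. For flat boundaries this problem was studied in \cite{G1,FNO,AO}.

\begin{theorem}\label{t:mixed}
With these definitions, Theorem~\ref{t:main}(i)--(ii) and Theorem~\ref{t:flat} hold for $\lambda_n^\e:=\lambda_n(V_\e)$, the latter without the term $O(e^{-c/\e})$.
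\end{theorem}

The proofs below treat tubes and windows together.

\begin{example}\label{ex}
Let $\Omega=(-\frac\pi2,\frac\pi2)\times(0,\pi)$, $\Sigma=(-1,1)$ and $\lambda=\lambda_5=\lambda_6=10$. Then $k_1=1$, $k_2=3$, and $E_2$ is spanned by the unit vector
\[
\varphi=\tfrac2{\pi\sqrt{10}}\,(\cos x_1\sin3x_2-3\cos3x_1\sin x_2).
\]
On $\Sigma$ we have $\partial_2\B\varphi=ax_1^2$ with $a^2=288/(5\pi^2)$, while $\partial_2\B u$ is constant for $u\in E_1$.

For the window, we use the Chebyshev polynomials $U_n$ of the second kind and the classical identity $(-\Delta)^{1/2}[(1-t^2)_+^{1/2}U_n]=(n+1)U_n$ on $\Sigma$. It shows that the data $\partial_2\psi=U_n$ are $\T_\Pi$-orthogonal, with rigidity $\pi/(2n+2)$. Since $t^2=(U_0+U_2)/4$, we get $\mu_{2,1}=a^2\pi/96$, that is
\[
\lambda_6^\e=10-\tfrac3{5\pi}\,\e^6+O(\e^7).
\]
The coefficient in \cite[Theorem 1.13]{AO} is $a^2\pi/24=12/(5\pi)$.

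For the tube, let $U\in\D$ be the maximizer for $\psi=x_2^+$, where $\D$ is the completion of $C_c^\infty(\Pi)$ in the norm $\|\nabla v\|_{L^2}$. It is nonnegative and nontrivial on $\Sigma$, so $\T_\Pi(x_2^+,\B\varphi)=a\int_\Sigma Ux_1^2\ne0$. Hence $\mu_{2,1}$ is strictly smaller than the coefficient in \cite[Theorem 1.6]{AO}.
\end{example}

\section{Facts about the torsional rigidity}\label{s:facts}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

\subsection{Basics}

Let $V$ be an enlargement, and let $W$ be the orthogonal complement of $H^1_0(\Omega)$ in $V$ for the Dirichlet product. It consists of the elements of $V$ that are harmonic in $\Omega$. The functional $v\mapsto\lambda(\varphi,v)-(\nabla\varphi,\nabla v)$ vanishes on $H^1_0(\Omega)$ and equals $\lambda(\varphi,v)$ on $W$. Therefore $\T_V$ is a quadratic form, and
\begin{equation}\label{TW}
\T_V(\varphi)=\lambda^2\sup_{w\in W}\big\{2(\varphi,w)-\|\nabla w\|^2\big\}\le\lambda^2\omega(V)\|\varphi\|^2 .
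\end{equation}

\subsection{Blow-up analysis}

Assume \eqref{H}. Let $\T_\e:=\T_{V_\e}$ and $\hat V_\e:=\{v(\e\,\cdot):v\in V_\e\}$. For an element of $\hat V_\e$ or $\D$, both the function and its gradient are extended by zero outside their domain.

\begin{lemma}\label{l:geo}
There is $\rho_0>0$ such that the following holds, where $\chi\in C_c^\infty(B_{3\rho_0})$ equals $1$ on $B_{2\rho_0}$.
\begin{enumerate}[\rm(a)]
\item For small $\e$ and $v\in\hat V_\e$, the restriction of $(1-\chi)v$ to $\e^{-1}\Omega$ lies in $H^1_0(\e^{-1}\Omega)$. For $v\in C_c^\infty(\Pi)$, its restriction to $\C$ lies in $C_c^\infty(\C)$.
\item For each $\rho$, we have $\|v\|_{L^2(B_\rho)}\le C_\rho\|\nabla v\|$ on $\D$, and on $\hat V_\e$ for small $\e$.
\item If $\e_n\to0$, $v_n\in\hat V_{\e_n}$ and $\|\nabla v_n\|\le C$, then a subsequence of $(v_n,\nabla v_n)$ converges weakly in $L^2_{\rm loc}$ to $(v,\nabla v)$ for some $v\in\D$. For $v\in C_c^\infty(\Pi)$ there are $v_\e\in\hat V_\e$ with $(v_\e,\nabla v_\e)\to(v,\nabla v)$ in $L^2$.
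\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{H}, for some $K$ the set $\{|x_d|>K|x'|\}$ does not meet $\partial\Omega$ near $0$. Hence the tube, or the window, meets $\partial\Omega$ only inside a ball $B_{\rho_0\e}$. This gives (a) for smooth functions, and then in general by density.

Consider the tube. Given $\rho,t>0$, for small $\e$ we have
\[
(\Pi+te_d)\cap B_\rho\subseteq\e^{-1}\Omega_\e,\qquad(\e^{-1}\Omega_\e)\cap B_\rho\subseteq\Pi-te_d .
\]
The first inclusion shows that any $v\in C_c^\infty(\Pi)$ belongs to $\hat V_\e$ for small $\e$. The second shows that the elements of $\hat V_\e$ vanish on a fixed ball, which gives (b). It also shows that a weak limit $v$ satisfies $\zeta v\in H^1_0(\Pi-te_d)$ for every $\zeta\in C_c^\infty(\R^d)$ and $t>0$. Translating by $te_d$ and letting $t\to0$, we get $\zeta v\in H^1_0(\Pi)$.

Consider the window. The maps $\Phi_\e(x)=x+(G(\e x')/\e-h(x'))e_d$ are uniformly bi-Lipschitz and converge locally uniformly to the identity. On bounded sets they send $\C$ to $\e^{-1}\Omega$ and $\Gamma$ to $\e^{-1}\Gamma_\e$. So the smooth function defining an element of $C_c^\infty(\Pi)$ restricts, for small $\e$, to an element $v_\e\in\hat V_\e$ with the required convergence. For $v\in\hat V_\e$, the function $v\circ\Phi_\e$ vanishes on a fixed part of $\partial\C$, which gives (b). Also $\zeta\,(v_n\circ\Phi_{\e_n})\in\D$, and $v_n\circ\Phi_{\e_n}-v_n\to0$ in $L^2_{\rm loc}(\C)$. Hence a weak limit $v$ satisfies $\zeta v\in\D$.

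In both cases, $v$ vanishes on a fixed open portion of every large sphere. The Poincar\'e inequality on spheres gives $v/|x|\in L^2$ near infinity. Thus, if $\zeta=1$ near $0$, then $\zeta(\cdot/\rho)v\to v$ in energy as $\rho\to\infty$, and $v\in\D$.
\end{proof}

\begin{lemma}\label{l:omega}
We have $\omega(V_\e)\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Let $w\in V_\e$ be harmonic in $\Omega$, with $\|\nabla w\|\le1$. For the tube, $|\Omega_\e\setminus\Omega|\to0$, so $\|w\|_{L^2(\Omega_\e\setminus\Omega)}\to0$ uniformly by the Sobolev and H\"older inequalities. Take $f\in L^2(\Omega)$ with $\|f\|=1$, and let $u\in H^1_0(\Omega)$ solve $-\Delta u=f$. With $\tilde\chi=\chi(\cdot/\e)$, Lemma~\ref{l:geo}(a)--(b) gives
\[
\int_\Omega fw=\int_\Omega(fw-\nabla u\cdot\nabla w)=\int_\Omega\big(f\tilde\chi w-\nabla u\cdot\nabla(\tilde\chi w)\big)\le C\big(\e+\|\nabla u\|_{L^2(B_{3\rho_0\e})}\big).
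\]
The functions $u$ form a relatively compact subset of $H^1_0(\Omega)$, so the right-hand side tends to zero uniformly in $f$.
\end{proof}

\begin{proposition}\label{p:blow}
The quadratic form $\T_\Pi$ is finite and positive definite on $\HH$. For $\varphi\in E$ and small $\e$,
\begin{equation}\label{upper}
\T_\e(\varphi)\le C\e^{d-2}\|\varphi_\e\|^2_{H^1(B_{3\rho_0})}.
\end{equation}
If $\e_n\to0$, $\varphi^n\in E$ and $\varphi^n(\e_n\cdot)\to\psi\in\HH$ in $H^1(B_{3\rho_0})$, then $\e_n^{2-d}\T_{\e_n}(\varphi^n)\to\T_\Pi(\psi)$.
\end{proposition}

\begin{proof}
By scaling and Lemma~\ref{l:geo}(a),
\begin{align*}
\e^{2-d}\T_\e(\varphi)&=\max_{v\in\hat V_\e}\big\{2\lambda\e^2(\varphi_\e,\chi v)-2(\nabla\varphi_\e,\nabla(\chi v))-\|\nabla v\|^2\big\},\\
\T_\Pi(\psi)&=\max_{v\in\D}\big\{-2(\nabla\psi,\nabla(\chi v))-\|\nabla v\|^2\big\}.
\end{align*}
Lemma~\ref{l:geo}(b) gives \eqref{upper} and the finiteness of $\T_\Pi$. It also shows that the maximizers for $\varphi^n$ have bounded energy. The first part of Lemma~\ref{l:geo}(c) and lower semicontinuity then give $\limsup\e_n^{2-d}\T_{\e_n}(\varphi^n)\le\T_\Pi(\psi)$. The second part gives the reverse inequality for the lower limit.

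If $\T_\Pi(\psi)=0$, then $(\nabla\psi,\nabla v)=0$ for all $v\in C_c^\infty(\Pi)$. So $\psi$, extended by zero, is harmonic in a small ball centered on $\partial\C\cap\Pi$. It vanishes on an open part of this ball, hence on the whole ball, and hence on the connected set $\C$.
\end{proof}

\section{Perturbation of eigenvalues}\label{s:pert}

We count eigenvalues through the index of a quadratic form, using Schur complements as is customary for Hermitian matrices.

\begin{proof}[Proof of Theorem~\ref{t:rel}]
Let $0<\xi\le\gamma/2$, $\Lambda:=\lambda-\xi$ and $q_\Lambda(v):=\|\nabla v\|^2-\Lambda\|v\|^2$. The number of eigenvalues $\lambda_n(V)<\Lambda$ is the negative index of $q_\Lambda$ on $V$. Write $V=E\oplus F\oplus W$, where $F$ is the orthogonal complement of $E$ in $H^1_0(\Omega)$. If $\{\phi_n\}$ is an orthonormal eigenbasis of $L^2(\Omega)$, put
\[
Kw:=\sum_{\lambda_n\ne\lambda}\frac{(w,\phi_n)}{\lambda_n-\Lambda}\,\phi_n\in F .
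\]
Then $q_\Lambda(Kw,f)=(w,f)$ for $f\in F$. For $\varphi\in E$, $f\in F$ and $w\in W$, completing the square gives
\begin{equation}\label{square}
q_\Lambda(\varphi+f+w)=q_\Lambda(f-\Lambda Kw)+\xi\|\varphi\|^2-2\Lambda(\varphi,w)+s(w),
\end{equation}
where $s(w):=\|\nabla w\|^2-\Lambda\|w\|^2-\Lambda^2(Kw,w)$. Since $\|Kw\|\le2\|w\|/\gamma$ and $\gamma\le\lambda$,
\[
\big|s(w)-\|\nabla w\|^2\big|\le(\lambda+2\lambda^2/\gamma)\,\omega(V)\|\nabla w\|^2\le3\beta\|\nabla w\|^2 .
\]
So $s$ is coercive on $W$, and we may also complete the square in $w$. Thus $q_\Lambda$ is congruent to the direct sum of $q_\Lambda|_F$, of $s$, and of the form $\xi\|\varphi\|^2-r(\varphi)$ on $E$, where
\[
r(\varphi):=\Lambda^2\sup_{w\in W}\{2(\varphi,w)-s(w)\}.
\]
The index of $q_\Lambda|_F$ is $N-1$. Let $r_1\ge\dots\ge r_m$ be the eigenvalues of $r$, and let $\xi_i:=\lambda-\lambda_{N+i-1}(V)\ge0$. We have shown that
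\[
\xi_i>\xi\iff r_i>\xi .
\]
On the other hand, \eqref{TW} and the min-max principle give
\[
\frac{(1-\xi/\lambda)^2}{1+3\beta}\,\tau_i\le r_i\le\frac{\tau_i}{1-3\beta},\qquad\tau_i\le\beta\gamma .
\]
In particular $\tau_i/(1-3\beta)<\gamma/2$. Letting $\xi$ decrease to $\tau_i/(1-3\beta)$, we obtain $\xi_i\le\tau_i/(1-3\beta)\le(1+5\beta)\tau_i$. If $0<\xi<(1-5\beta)\tau_i$, then $\xi/\lambda\le\beta$, so $r_i\ge(1-5\beta)\tau_i>\xi$. Hence $\xi_i\ge(1-5\beta)\tau_i$.
\end{proof}

\begin{remark}\label{r:opt}
Take $\Omega=(0,\pi)\times(0,1)$, $V=H^1_0((0,\pi)\times(0,1+t))$ and $N=1$. Separation of variables gives $\omega(V)=O(t)$ and $\tau_1=2\pi^2/(\coth1+\coth t)$. Therefore
\[
(\lambda_1-\lambda_1(V))/\tau_1=1+(\coth1-\tfrac32)\,t+O(t^2),
\]
and the relative error cannot be $o(\omega(V))$ in general.
\end{remark}

\section{Ramification of eigenvalues}\label{s:ram}

\subsection{Order decomposition of the eigenspace}

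We call $u$ \emph{$\C$-harmonic in $B_\rho$} if it is harmonic in $\C\cap B_\rho$ and $\zeta u\in H^1_0(\C)$ for all $\zeta\in C_c^\infty(B_\rho)$. By separation of variables, $u=\sum_{k\in\mathcal K}u_k$ with $u_k\in\HH_k$, and $H_u(r)^2=\sum_k r^{2k}\|u_k\|^2_{L^2(B_1)}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{three}
H_u(1)^2\le H_u(2)H_u(1/2)
\end{equation}
when $\rho\ge2$, with equality only if $u$ belongs to a single $\HH_k$.

\begin{lemma}\label{l:comp}
Let $r_n\to0$ and $\varphi^n\in E$, and suppose that $u_n=\varphi^n(r_n\cdot)$ is bounded in $L^2(B_\rho)$. Then a subsequence converges in $H^1_{\rm loc}(B_\rho)$ to a $\C$-harmonic function.
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(B_\rho)$, testing the equation with $\zeta^2u_n$ gives
\[
\|\zeta\nabla u_n\|^2=\lambda r_n^2\|\zeta u_n\|^2-2(u_n\nabla\zeta,\zeta\nabla u_n).
\]
So a subsequence converges to some $u$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By \eqref{H}, $u$ is harmonic in $\C\cap B_\rho$ and $\zeta u\in H^1_0(\C-te_d)$ for all $t>0$. By translation, $\zeta u\in H^1_0(\C)$. Hence $\|\zeta\nabla u\|^2=-2(u\nabla\zeta,\zeta\nabla u)=\lim\|\zeta\nabla u_n\|^2$, and the convergence is strong.
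\end{proof}

For $\varphi\in E\setminus\{0\}$ we have $H_\varphi>0$ by analyticity. We put $\mathcal N_\varphi(r):=\log_2(H_\varphi(2r)/H_\varphi(r))$, which is at least $-d/2$. The next lemma is a three-annuli argument in the manner of Simon \cite{Si}.

\begin{lemma}\label{l:three}
For each $s\in\R\setminus\mathcal K$ there is $r_s>0$ such that, for all $\varphi\in E\setminus\{0\}$ and $r\le r_s$, the inequality $\mathcal N_\varphi(r)\le s$ implies $\mathcal N_\varphi(r/2)\le s$.
\end{lemma}

\begin{proof}
Otherwise there are $u_n=\varphi^n(r_n\cdot)$, with $r_n\to0$, such that $H_{u_n}(1)=1$, $H_{u_n}(2)\le2^s$ and $H_{u_n}(1/2)<2^{-s}$. A limit $u$ given by Lemma~\ref{l:comp} satisfies $H_u(1)=1$, $H_u(2)\le2^s$ and $H_u(1/2)\le2^{-s}$. By \eqref{three}, $u$ lies in some $\HH_k$ with $k=s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dec}, first part]
By Lemma~\ref{l:three}, the sequence $\mathcal N_\varphi(2^{-n})$ eventually stays on one side of each $s\notin\mathcal K$. So it has a limit $k\le\infty$, and $\operatorname{ord}\varphi=k$. Suppose $k<\infty$. The functions $\varphi_{2^{-n}}/H_\varphi(2^{-n})$ are bounded in every $L^2(B_\rho)$, and each limit point $u$ satisfies $H_u(2^a)=2^{ak}$ for all $a\in\mathbb Z$. By \eqref{three}, $k\in\mathcal K$ and $u\in\HH_k$.

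The sets $\{\operatorname{ord}\ge k\}\cup\{0\}$ are nested subspaces of $E$. Their successive orthogonal complements give the decomposition. Conversely, any decomposition as in the statement gives back these subspaces, so it is unique.
\end{proof}

\begin{lemma}\label{l:unif}
Let $1\le j\le p$ and $\rho>0$. As $r\to0$, uniformly for $\varphi\in E_j\setminus\{0\}$,
\[
H_\varphi(r)=r^{k_j+o(1)}\|\varphi\|,\qquad\|\varphi_r-P_{k_j}\varphi_r\|_{H^1(B_\rho)}=o(H_\varphi(r)).
\]
\end{lemma}

\begin{proof}
We claim that $\mathcal N_\varphi(2^{-n})\to k_j$ uniformly. Take $s<k_j<s'$ outside $\mathcal K$. If $2^{-n}\le r_s$, then $\mathcal N_\varphi(2^{-n})>s$, since otherwise the limit would be at most $s$. The open sets $\{\varphi:\mathcal N_\varphi(2^{-n})<s'\}$, with $2^{-n}\le r_{s'}$, cover the unit sphere of $E_j$. By compactness and Lemma~\ref{l:three}, $\mathcal N_\varphi(2^{-n})\le s'$ on this sphere for all large $n$. This proves the claim, and the first assertion follows.

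Now let $\varphi^n\in E_j\setminus\{0\}$ and let $r_n\to0$ be dyadic. As in the previous proof, the claim shows that $\varphi^n(r_n\cdot)/H_{\varphi^n}(r_n)$ has a subsequence converging in $H^1_{\rm loc}(\R^d)$ to a unit vector of $\HH_{k_j}$. The same holds for arbitrary $r_n\to0$, since these differ from dyadic radii by factors in $[1/2,1]$. This gives the second assertion.
\end{proof}

To use \eqref{Dini} we need an error that is linear in $\theta$. We get it by comparing translated domains, in the spirit of \cite{SS}.

\begin{lemma}\label{l:appr}
Let $\eta(r):=\theta(4r)+r^2$. For $\varphi\in E$ and small $r$, there is a $\C$-harmonic function $u$ in $B_2$ such that $\|\varphi_r-u\|_{L^2(B_1)}\le C\eta(r)H_\varphi(4r)$.
\end{lemma}

\begin{proof}
For an open set $O$, let $R_O$ be the inverse of $1-\Delta$ with Dirichlet conditions on $O$, regarded as a self-adjoint operator on $L^2(\R^d)$. By the variational principle, $R_O$ increases with $O$. Put $t:=4\theta(4r)$ and $O:=(r^{-1}\Omega\cap B_4)\cup(\C+te_d)$. By \eqref{H},
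\[
\C+te_d\subseteq O\subseteq\C-te_d,\qquad O\cap B_4=r^{-1}\Omega\cap B_4 .
\]
Let $S$ be the translation by $\pm te_d$. Since $\|\nabla R_\C f\|\le\|f\|$, the operator $(S-1)R_\C$ and its adjoint have norm at most $t$. Hence $\|SR_\C S^{-1}-R_\C\|\le2t$. As $R_O$ lies between the two operators $SR_\C S^{-1}$, we get $\|R_O-R_\C\|\le2t$.

Take $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Then $\zeta\varphi_r=R_Of$, where
\[
f=(1+\lambda r^2)\zeta\varphi_r-2\nabla\zeta\cdot\nabla\varphi_r-\varphi_r\Delta\zeta ,
\]
and $\|f\|\le CH_\varphi(4r)$ by the Caccioppoli inequality. The function $z:=R_\C f$ satisfies $\|z-\zeta\varphi_r\|\le2t\|f\|$. In $\C\cap B_2$ it solves $-\Delta z=(\varphi_r-z)+\lambda r^2\varphi_r$, and the right-hand side has norm at most $C\eta(r)H_\varphi(4r)$. We obtain $u$ by subtracting from $z$ the solution of this equation in $H^1_0(\C\cap B_2)$.
\end{proof}

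\begin{proof}[Proof of Proposition~\ref{p:dec}, second part]
Let $\varphi\in E_j\setminus\{0\}$ and $k=k_j$. For $\C$-harmonic $u$ we have $P_k[u(t\,\cdot)]=t^kP_ku$. By Lemma~\ref{l:unif}, $H_\varphi(4r)\le C\|P_k\varphi_r\|_{L^2(B_1)}$ for small $r$. So Lemma~\ref{l:appr} gives
\[
\|\B^{tr}\varphi-\B^r\varphi\|_{L^2(B_1)}\le C\eta(r)\|\B^r\varphi\|_{L^2(B_1)}\qquad\text{for }t\in[1/2,1].
\]
Under \eqref{Dini} we have $\sum_n\eta(2^{-n})<\infty$. Hence $\B^r\varphi$ converges to a nonzero limit $\B\varphi$. By Lemma~\ref{l:unif}, $r^{-k}\varphi_r$ has the same limit in $H^1_{\rm loc}$.
\end{proof}

\subsection{Eigenvalues of the torsional rigidity}

The next lemma is a block version of the Gram--Schmidt argument of \cite[Section 4]{ALM2}.

\begin{lemma}\label{l:gs}
Let $\mathfrak q\ge0$ be a quadratic form on a finite-dimensional orthogonal sum $E_1\oplus\dots\oplus E_n$. Suppose that $\mathfrak q(u)>0$ and $\mathfrak q(\varphi)\le\eta^2\mathfrak q(u)$ for all $j\ge2$ and all unit vectors $u\in E_{<j}$, $\varphi\in E_j$. Define $\mathfrak q_j(\varphi):=\min_{u\in E_{<j}}\mathfrak q(\varphi+u)$ on $E_j$. Then, as $\eta\to0$, the ordered eigenvalues of $\mathfrak q$ and of $\mathfrak q_1\oplus\dots\oplus\mathfrak q_n$ agree up to factors $1+O(\eta)$.
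\end{lemma}

\begin{proof}
For $\varphi\in E_j$, let $J\varphi$ be its $\mathfrak q$-orthogonal projection onto $E_{<j}$, and extend $J$ linearly. Since $\mathfrak q(J\varphi)\le\mathfrak q(\varphi)$, we have $\|J\varphi\|\le\eta\|\varphi\|$ on each $E_j$, so $\|J\|\le\sqrt n\,\eta$. The spaces $(1-J)E_j$ are mutually $\mathfrak q$-orthogonal, so $\mathfrak q\circ(1-J)=\mathfrak q_1\oplus\dots\oplus\mathfrak q_n$. The min-max principle gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)--(ii)]
Let $D_\e$ act as multiplication by $\e^{k_j}$ on $E_j$. By Lemma~\ref{l:unif} and the orthogonality of the $\HH_k$,
\[
\|\varphi_\e-\B^\e D_\e\varphi\|_{H^1(B_{3\rho_0})}=o\big(\|\B^\e D_\e\varphi\|_{L^2(B_1)}\big)
\]
uniformly on $E_1\oplus\dots\oplus E_p$. The space $\HH_{k_1}\oplus\dots\oplus\HH_{k_p}$ is finite-dimensional, so $\T_\Pi$ is comparable on it to the squared $L^2(B_1)$ norm. We apply Proposition~\ref{p:blow} to sequences normalized by $\|\B^\e D_\e\varphi\|_{L^2(B_1)}=1$ and obtain
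\begin{equation}\label{equiv}
\T_\e(\varphi)=(1+o(1))\,\e^{d-2}\,\T_\Pi(\B^\e D_\e\varphi)\quad\text{uniformly on }E_1\oplus\dots\oplus E_p .
\end{equation}
By Lemma~\ref{l:unif} it follows that $\T_\e=\e^{d-2+2k_j+o(1)}$ on the unit sphere of $E_j$, and $\T_\e\ge\e^{d-2+2k_j+o(1)}$ on that of $E_1\oplus\dots\oplus E_j$. By \eqref{upper} and the Caccioppoli inequality, $\T_\e=O(\e^n)$ for every $n$ on the unit sphere of $E_\infty$.

Thus Lemma~\ref{l:gs} applies to $\mathfrak q=\T_\e$, with $E_\infty$ as the last block and with $\eta\to0$. By \eqref{equiv},
\[
\mathfrak q_j=(1+o(1))\,\e^{d-2+2k_j}\,\Sch_j^\e\qquad(1\le j\le p).
\]
Moreover $\Sch_j^\e(\varphi)$ is comparable to $\|\B^\e\varphi\|^2_{L^2(B_1)}=\e^{o(1)}\|\varphi\|^2$. Hence $\mu^\e_{j,\ell}=\e^{o(1)}$, and the blocks are ordered by their rates. So the $i$-th eigenvalue of $\T_\e$ is $(1+o(1))\mu^\e_{j,\ell}\e^{d-2+2k_j}$, and the last $\dim E_\infty$ eigenvalues are $O(\e^n)$. Theorem~\ref{t:rel} and Lemma~\ref{l:omega} give (i).

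Under \eqref{Dini}, $\B^\e\to\B$ and $\B$ is injective. So $\T_\Pi\circ\B^\e$ converges to the positive definite form $\T_\Pi\circ\B$. Its Schur complements $\Sch_j^\e$ then converge to $\Sch_j>0$, which gives (ii).
\end{proof}

The last part reflects the failure of the Hopf lemma in non-Dini domains; compare \cite{AN}.

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Here \eqref{H} holds with $h=0$. Let $\varphi>0$ be the first eigenfunction. A Harnack chain along the $x_d$-axis shows that its order is finite. Its blow-up limits are nonnegative, so $k_1=1$ and $\varphi_r/H_\varphi(r)\to c_0x_d^+$ in $H^1_{\rm loc}$, with $c_0>0$. Consequently
\[
a(r):=r^{-d-1}\int_{\partial B_r}x_d\,\varphi\,dS
\]
is comparable to $H_\varphi(r)/r$. By (i), it suffices to show that $a(r)\to0$.

The distribution $\nu:=\Delta\varphi+\lambda\varphi$ is a nonnegative measure on $\partial\Omega$. Green's formula gives, for almost every small $r$,
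\[
r^{d+1}a'(r)=\int_{B_r}x_d\,d\nu-\lambda\int_{B_r}x_d\,\varphi .
\]
The measures $(\Delta\varphi_r+\lambda r^2\varphi_r)/H_\varphi(r)$ converge weakly to $c_0$ times the surface measure of $\{x_d=0\}$. Hence $\nu(B_r\cap\{|x'|>r/2\})\ge cr^{d-1}a(r)$. On $\partial\Omega\cap B_r$ we have $x_d\ge0$, and $x_d\ge\frac r2\theta(r/2)$ where $|x'|>r/2$. Therefore
\[
a'(r)/a(r)\ge c\,\theta(r/2)/r-Cr .
\]
Since \eqref{Dini} fails, integration gives $\log a(r)\to-\infty$.
\end{proof}

\section{Convergent expansions for flat boundaries}\label{s:flat}

We now prove Theorem~\ref{t:flat}. For the window, all terms involving the tube are omitted; this also completes the proof of Theorem~\ref{t:mixed}.

By odd reflection, the elements of $E$ extend analytically to $B_{r_0}$. So $E_\infty=\{0\}$, the $k_j$ are integers, and $\B\varphi$ is the leading Taylor term of $\varphi\in E_j$. Fix an orthonormal basis $\phi_1,\dots,\phi_m$ of $E$ adapted to the decomposition. If $\phi_i\in E_j$, the function $b_i(\e):=\e^{1-k_j}(\partial_d\phi_i)(\e\,\cdot,0)\in L^2(\Sigma)$ is analytic in $\e$, and $b_i(0)=\partial_d\B\phi_i$.

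\smallskip
\emph{Step 1: reduction to the junction.}
Let $\sigma_n$ be the Dirichlet eigenvalues of $\Sigma$, and let $f_n$ be the corresponding Fourier coefficients of $f$. Let $X\subset L^2(\Sigma)$ be the completion of $C_c^\infty(\Sigma)$ in the norm
\[
\|f\|_X^2:=\big((-\Delta_{x'})^{1/2}f,f\big)+\sum_n\sqrt{\sigma_n}\,f_n^2 .
\]
This is the energy of the harmonic extension of $f$ to the half-space and to $\Sigma\times(-\infty,0)$. Therefore
\begin{equation}\label{dual}
\T_\Pi(\psi)=\sup_{f\in X}\big\{2(\partial_d\psi,f)_{L^2(\Sigma)}-\|f\|_X^2\big\}.
\end{equation}
The traces of $V_\e$ on the junction are the functions $f^\e:=f(\cdot/\e)$ with $f\in X$. The kernel of the trace map is $H^1_0(\Omega)\oplus H^1_0(\e\Sigma\times(-L_-,0))$.

Let $\Lambda=\lambda-\xi$, with $\xi\ne0$ small. Each $f^\e$ has a unique extension $v_f\in V_\e$ solving $-\Delta v_f=\Lambda v_f$ on both sides of the junction. The multiplicity of $\Lambda$ as a perturbed eigenvalue is the dimension of the kernel of the form $f\mapsto q_\Lambda(v_f)$ on $X$. The tube contributes to this form the term
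\begin{equation}\label{tube}
\e^{d-2}\sum_n\kappa_n\coth(L_-\kappa_n/\e)\,f_n^2,\qquad\kappa_n:=(\sigma_n-\e^2\Lambda)^{1/2}.
\end{equation}

\emph{Step 2: the contribution of $\Omega$.}
By the method of Frobenius, the equation $\mathsf k''+\frac{d+1}r\mathsf k'+\Lambda\mathsf k=0$ has a solution
\[
\mathsf k_\Lambda(r)=r^{-d}A(\Lambda r^2)+\Lambda^{d/2}B(\Lambda r^2)\log r ,
\]
with $A$ and $B$ entire, and $B=0$ for odd $d$. Then $p_\Lambda(x):=x_d\,\mathsf k_\Lambda(|x|)$ solves $-\Delta p_\Lambda=\Lambda p_\Lambda$ away from $0$. We normalize $A(0)$ so that $p_0$ is the Poisson kernel. Note that $(\mathsf k_\Lambda-\mathsf k_0)(|x'|)$ is locally integrable in $\R^{d-1}$.

Take $\zeta\in C_c^\infty(B_{r_0})$ equal to $1$ on $B_{r_0/2}$. For $f\in C_c^\infty(\Sigma)$, define on $\Omega$
\[
u_f(x):=\zeta(x)\int p_\Lambda(x-y)f^\e(y)\,dy,
\]
where $y$ runs over $\{x_d=0\}$. Its trace is $f^\e$, and on $\e\Sigma$
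\[
-\partial_du_f=(-\Delta_{x'})^{1/2}f^\e-(\mathsf k_\Lambda-\mathsf k_0)*f^\e .
\]
Moreover $g_f:=(-\Delta-\Lambda)u_f=\int g_{y,\Lambda}f^\e(y)\,dy$, where $g_{y,\Lambda}:=-[\Delta,\zeta]\,p_\Lambda(\cdot-y)$. This function vanishes in $B_{r_0/2}$. As an element of $L^2(\Omega)$, it is analytic in $(y,\Lambda)$ near $(0,\lambda)$.

Let $R(\Lambda)$ be the Dirichlet resolvent of $\Omega$. Then $v_f=u_f-R(\Lambda)g_f$ in $\Omega$, and the contribution of $\Omega$ to $q_\Lambda(v_f)$ is
\[
-\int_{\e\Sigma}f^\e\,\partial_du_f+(g_f,u_f)-(g_f,R(\Lambda)g_f).
\]
The resolvent has a simple pole at $\lambda$, with polar part $\xi^{-1}\sum_i(\cdot,\phi_i)\phi_i$. Green's formula gives $(g_{y,\lambda},\phi_i)=-\partial_d\phi_i(y)$. Hence the last two terms add up to
\[
\iint Z(y,z,\Lambda)f^\e(y)f^\e(z)\,dy\,dz-\frac1\xi\sum_i\Big(\int f^\e\,\partial_d\phi_i\Big)^2 ,
\]
where $Z$ is real, symmetric in $(y,z)$, and analytic near $(0,0,\lambda)$.

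\smallskip
\emph{Step 3: a matrix equation.}
Put $\delta:=\e^d\log\e$. Rescaling, and extending to $X$ by density, we find
\begin{equation}\label{red}
\e^{2-d}q_\Lambda(v_f)=S^\sharp(f)-\frac{\e^{d-2}}\xi\,\big|D_\e\big((b_i(\e),f)\big)_{i=1}^m\big|^2 .
\end{equation}
Here $S^\sharp$ differs by $O(e^{-c/\e})$, because of the factor $\coth$ in \eqref{tube}, from the form
\[
S(f):=\|f\|_X^2+\sum_n(\kappa_n-\sqrt{\sigma_n})f_n^2+\e^d\iint\big[Z(\e y,\e z,\Lambda)-(\mathsf k_\Lambda-\mathsf k_0)(\e|y-z|)\big]f(y)f(z)\,dy\,dz .
\]
For the window, $S^\sharp=S$. Now
\[
\e^d(\mathsf k_\Lambda-\mathsf k_0)(\e r)=r^{-d}\big[A(\Lambda\e^2r^2)-A(0)\big]+\Lambda^{d/2}B(\Lambda\e^2r^2)(\e^d\log r+\delta),
\]
and the kernels $|y-z|^{2-d}$ and $\log|y-z|$ are bounded on $L^2(\Sigma)$. So $S$ is an analytic function of the independent variables $(\e,\delta,\Lambda)$ near $(0,0,\lambda)$, with values in the bounded symmetric forms on $X$. It does not depend on $\delta$ if $d$ is odd, and it equals $\|\cdot\|_X^2$ for $\e=\delta=0$. The matrices
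\[
\tilde M(\e,\delta,\Lambda):=\big(\langle S^{-1}b_i(\e),b_{i'}(\e)\rangle\big)_{i,i'},\qquad M:=\e^{d-2}D_\e\tilde MD_\e
\]
are therefore analytic, and real symmetric for real arguments. By \eqref{dual}, $\tilde M(0,0,\Lambda)$ is the matrix $\tilde M_0>0$ of $\T_\Pi\circ\B$. Define $M^\sharp$ in the same way from $S^\sharp$.

The kernel of the form \eqref{red} is isomorphic to that of $\xi-M^\sharp(\lambda-\xi)$. Let $t_i^\sharp(\Lambda)>0$ be the eigenvalues of $M^\sharp$ in nonincreasing order. They are $O(\e^d)$, and Lipschitz in $\Lambda$ with constant $O(\e^d)$. So each equation $\xi=t_i^\sharp(\lambda-\xi)$ has exactly one small solution, and these solutions are positive and nonincreasing in $i$. By Step 1 they are the numbers $\lambda-\lambda^\e_{N+i-1}$. The solutions $\xi_i$ of the corresponding equations for $M$ differ from them by $O(e^{-c/\e})$. We set $y_{j,\ell}(\e):=\e^{-(d-2+2k_j)}\xi_i$.

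Since $\tilde M=\tilde M_0+O(\e)$, the eigenvalues of $M$ agree with those of $\e^{d-2}D_\e\tilde M_0D_\e$ up to factors $1+O(\e)$. Lemma~\ref{l:gs}, with $\eta=O(\e)$, gives $y_{j,\ell}=\mu_{j,\ell}+O(\e)$. This proves the estimate on the remainder.

\smallskip
\emph{Step 4: analyticity.}
Fix $j$ and write $\xi=\e^{d-2+2k_j}y$. Let $D'$ and $D''$ act on $E_a$ as multiplication by $\e^{(k_j-k_a)_+}$ and $\e^{(k_a-k_j)_+}$, respectively. For $\e\ne0$, the matrix $\xi-M$ is a nonzero multiple of a matrix congruent to
\[
y\,(D')^2-D''\,\tilde M(\e,\delta,\lambda-\e^{d-2+2k_j}y)\,D'' .
\]
The determinant of the latter is analytic in $(y,\e,\delta)$. At $\e=\delta=0$ it is a nonzero multiple of $y^{m_{j+1}+\dots+m_p}\det(y-\Sch_j)$, by the Schur determinant formula.

Let $\mu_{j,\ell}$ have multiplicity $n$. By the Weierstrass preparation theorem, the zeros of this determinant near $y=\mu_{j,\ell}$ are those of a monic polynomial $Q(y;\e,\delta)$ of degree $n$ with analytic coefficients. The $n$ corresponding numbers $y_{j,\ell}(\e)$ are zeros of it. If several of them coincide, the kernel has that dimension, so the zero has at least that multiplicity. Thus they are all the roots of $Q(\cdot\,;\e,\e^d\log\e)$. This proves (ii); for $d=2$ we have $m_j\le\dim\HH_{k_j}=1$.

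If $d$ is odd, $Q$ does not depend on $\delta$. We claim that its roots are real for small real $\e$ of either sign. For $\e\neq0$, a root gives a small $\xi\in\mathbb C$ and a unit vector $v$ with $M(\e,\lambda-\xi)v=\xi v$. Since $M(\e,\lambda-\operatorname{Re}\xi)$ is Hermitian,
\[
|\operatorname{Im}\xi|\le\|M(\e,\lambda-\xi)-M(\e,\lambda-\operatorname{Re}\xi)\|\le C|\e|^d\,|\operatorname{Im}\xi| ,
\]
so $\xi$ is real. We now use Rellich's theorem \cite{Re,AKLM}: if a monic polynomial has coefficients that are real analytic in one real parameter, and all its roots are real for all values of the parameter, then the roots can be chosen real analytic. The order of these analytic functions does not change on a small interval $(0,\e_0)$. Hence each $y_{j,\ell}$ coincides there with one of them, which proves (i).\qed

\end{document}
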